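# Hidden Valleys: Hardness of Sampling the Sherrington–Kirkpatrick Model at $\beta>1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gibbs measure of the Sherrington–Kirkpatrick model can be sampled in polynomial time when $\beta<1$. We prove lower bounds for every $\beta>1$. They concern typical instances and do not assume that the algorithm is stable.

Sampling needs stretched-exponentially many approximate linear queries to the disorder, even with unlimited computation. Local annealing that stays near equilibrium needs stretched-exponentially many steps. Finally, any polynomial-size circuit whose output correlates with a Gibbs sample would detect a spike drawn from a nearly orthogonal prior in Gaussian noise. If that problem is hard, as the low-degree method predicts, then $\beta=1$ is the computational threshold for sampling.

The three results come from one structural theorem. Up to vanishing total variation error, the disorder is a base matrix plus a tiny rank-two spike that raises the valley of a Gibbs sample. Given the base matrix, the spike is spread over stretched-exponentially many nearly orthogonal directions.

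## 1. Introduction

We prove lower bounds for sampling the Sherrington–Kirkpatrick (SK) model at every inverse temperature $\beta>1$. Let $A$ be an $n\times n$ GOE matrix, with variance $1/n$ off the diagonal and $2/n$ on it. Put
$$H_A(x)=\tfrac\beta2\langle x,Ax\rangle,\qquad \mu_A(\sigma)=e^{H_A(\sigma)}/Z(A),\qquad \sigma\in\{-1,1\}^n .$$

**Theorem 1.1 (Informal version).** *Fix $\beta>1$. There is $c>0$ such that none of the following samples $\mu_A$ within Wasserstein distance $o(\sqrt n)$, with high probability over $A$.*

1. *An algorithm of unlimited computational power that makes $e^{n^c}$ linear queries to $A$, each answered at a precision that determines energies up to $n^{-c}$.*
2. *A local process that starts at infinite temperature, runs for $e^{n^c}$ steps, and stays within a factor $e^{n^c}$ of equilibrium at some mixture of temperatures.*
3. *Assuming Hypothesis 2.3, any family of polynomial-size circuits.*

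*In cases 2 and 3 the output is asymptotically orthogonal to an independent Gibbs sample.*

Parts 1 and 2 are unconditional. Part 3 is an unconditional reduction combined with a hardness hypothesis that is formulated here. We do not derive that hypothesis from planted clique or from a cryptographic assumption.

### 1.1 Spin glass models and the hardness of sampling

Davies, Lee, Sandhu and Shi [DLSS26] sampled the SK model in total variation for $\beta<1/2$. Several groups have since reached all $\beta<1$ [LSS26, DHMR26, HLY26, OAI26a]. Sampling is believed to be hard for $\beta>1$ [EMS22, LSS26].

The main evidence has been disorder chaos, which rules out algorithms that are stable under small perturbations of $A$ [EMS22]. But the top eigenvector of $A$ is chaotic too, and it is easy to compute. Stability barriers have also been overcome in other problems [LS24, ZSSJ26]. Moreover, nearly optimal energies are efficiently reachable in the SK model [Mon19, Lop26], so one does not expect an obstruction at the scale of the free energy density.

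We find an obstruction at energy scale $n^{\kappa}$, for a small $\kappa>0$. It has no counterpart for the top eigenvector.

### 1.2 Hiding strategy

A Gibbs sample $\sigma$ lies at the end of a line of ancestors $m_q$, $0<q\le q_*$, with nearly orthogonal increments. Take $u<u'$ and add a multiple of $m_{u'}m_{u'}^{\mathsf T}-m_um_u^{\mathsf T}$ to $A$. Among the configurations that matter, this shifts the energy of those that follow the line beyond level $u'$ by a common amount. It does not affect those that leave the line before level $u$.

We use two adjacent short intervals of levels. With the lower one we push the valley of $\sigma$ down by $n^\kappa$, and call the resulting matrix $B$. With the upper one we raise the valley again.

The two operations almost cancel, because a second Gibbs sample rarely branches off inside the two intervals. The result is therefore a typical instance. On the other hand, $B$ has stretched-exponentially many valleys that could have been the lowered one. They have separated before the upper interval begins, so their restoring matrices are nearly orthogonal. A sampler has to discover which of these matrices was added to $B$.

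### 1.3 Technical challenges and contributions

**Ultrametricity at exponentially small weights (§3).** The competing valleys have tiny Gibbs weight, so limit theorems for overlap arrays do not describe them. We plant a line of ancestors and show that every near-optimal point follows it up to some level and then leaves orthogonally. The error is polynomially small.

**Transfer to the Gibbs measure (§4).** The law of $A$ given $\sigma$ is strongly log-concave. This turns a planted construction of probability $\exp(-n^{1-c})$ into a statement about almost every Gibbs sample.

**Counting the hiding places (§5, §6).** We show that lowering a valley increases the Gaussian density by a stretched-exponential factor. That factor bounds the posterior probability of any one valley.

### 1.4 Prior work

| Work | Algorithms covered | Regime |
|---|---|---|
| El Alaoui, Montanari and Sellke [EMS22] | stable algorithms | $\beta>1$ |
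| Sellke [Sel25] | Glauber dynamics, worst start | large $\beta$ |
| OpenAI [OAI26b] | Glauber dynamics, typical Gibbs start | $\beta>1$ |
| **This work** | approximate queries; near-equilibrium annealing; all efficient algorithms (conditionally) | $\beta>1$ |

**Hardness.** Exact computation of the SK partition function is hard on average [GK21]. Certifying its ground state energy is hard under a low-degree conjecture [BKW20]. Neither result concerns sampling. Our query model is a statistical query model in the spirit of [FGRVX17]. Our use of non-uniform priors is close to the secret leakage framework of Brennan and Bresler [BB20].

**Structure of the Gibbs measure.** Our main external input is Lopatto's theorem that the Parisi measure has interval support [Lop26]. Ultrametricity under the Ghirlanda–Guerra identities is due to Panchenko; see [Pan13]. Aronow and Lopatto [AL26] describe limiting overlap arrays for mixed even models and prove temperature chaos for the SK model. We prove the overlap estimates that we need directly.

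**Borrowed methods.** The planted line is a version of the incremental algorithms of Subag and Montanari [Sub21, Mon19], written with Bolthausen's conditioning [Bol14]. We analyze it with Guerra's bound [Gue03], the control representation of Auffinger and Chen [AC15], and a form of the generalized TAP functional [CPS23]. Lemma 4.1 adapts an argument of El Alaoui and Krzakala [EK18]. Lemma 5.3 uses a positivity argument of Huang and Sellke [HS25].

### 1.5 Organization of paper

§2 states the theorems and the properties required of a line of ancestors. §3 and §4 construct such a line. §5 compares different lines. §6 hides a valley, and §7 proves the main theorems. Appendix A contains two estimates for the Parisi diffusion.

### 1.6 Notation

Write $R(x,y)=\langle x,y\rangle/n$ for vectors and $\langle X,Y\rangle=\operatorname{Tr}XY$ for symmetric matrices. The GOE density is $\gamma(A)\propto e^{-n\|A\|_F^2/4}$. The partition function restricted to a set $S$ is $Z(A,S)$. The joint law of a GOE matrix $A$ and a sample $\sigma\sim\mu_A$ is $\pi$. The point of $[-q,q]$ nearest to $s$ is $[s]_q$.

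Throughout, $\beta>1$ is fixed and $n$ is large. Positive constants $c,C$ may change from line to line and depend on fixed parameters. "With high probability" means with probability $1-o(1)$.

## 2. Queries, annealing and spikes

All outputs are vectors $y$ with $|y|^2\le n$. An output *misses* if $R(y,\sigma)\to0$ in probability, where $\sigma\sim\mu_A$ is independent of $y$ given $A$.

For two Gibbs samples, $\mathbb ER(\sigma,\sigma')^2$ converges to the second moment $r_\beta>0$ of the Parisi measure [Pan08]. The map $y\mapsto R(y,\sigma)$ is $n^{-1/2}$-Lipschitz. Hence the conditional law $\nu_A$ of an output that misses satisfies $\mathbb EW_2(\nu_A,\mu_A)^2\ge(r_\beta-o(1))n$. Since $W_2^2\le4n\,\mathrm{TV}$, it is also far from $\mu_A$ in total variation.

### 2.1 Approximate queries

A *$\kappa$-oracle* for $A$ hands the algorithm a matrix $B$ with $\|A-B\|_F\le n^{-1+3\kappa}$. It then answers each symmetric matrix $X$ with a number within $n^{-1-\kappa}\|X\|_F$ of $\langle A,X\rangle$.

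**Theorem 2.1.** *Let $\kappa>0$ be small enough. For every randomized algorithm making at most $\exp(n^{\kappa/2})$ adaptive queries, there is a random choice of $\kappa$-oracle such that the law $\nu$ of the output, given $A$ and the oracle, satisfies $\mathbb EW_2(\nu,\mu_A)^2\ge r_\beta n/2$.*

The $2^n$ queries $\tau\tau^{\mathsf T}$ determine $\mu_A$ up to total variation $o(1)$, so only the number of queries is at issue. The top eigenvector is determined by $B$ alone, up to sign and error $o(1)$, because the top spectral gap has order $n^{-2/3}$.

### 2.2 Annealing near equilibrium

**Theorem 2.2.** *Let $\kappa>0$ be small enough and $\ell\le\exp(n^{\kappa/2})$. Let $\tau_0,\dots,\tau_\ell$ be random configurations whose law depends on $A$ in any way. Suppose that $\tau_0$ is uniform given $A$, and that each step flips at most $n^{0.99}$ spins. Suppose also that some event $\mathcal A$ of high probability satisfies*
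$$\mathbb P(\tau_t\in S,\ \mathcal A\mid A)\le \exp(n^{\kappa/2})\max_{0\le b\le n^\kappa}\mu_{bA}(S)\qquad\text{for all }t\text{ and }S.$$
*Then $\tau_\ell$ misses.*

This covers simulated tempering started at $b=0$, on any ladder in $[0,n^\kappa]$. The weights may depend on $A$, provided the level $b=0$ has stationary mass at least $\exp(-n^{\kappa/2})$. It also covers annealed importance sampling whenever the Jarzynski weights, normalized to have mean one, stay above $\exp(-n^{\kappa/2})$ with high probability. It does not cover quenches far from equilibrium.

### 2.3 Orthogonal spikes

Call a distribution $\Pi$ on the unit ball of $\mathbb R^d$ *$(\lambda,C_*)$-orthogonal* if independent $v,v'\sim\Pi$ satisfy
$$\mathbb P\big(|\langle v,v'\rangle|>\lambda^{-C_*}\big)\le\exp(-\lambda^{1/10}).$$
The associated testing problem is to distinguish $\Xi\sim\mathcal N(0,I_d)$ from $\lambda v+\Xi$. Circuits receive real inputs to polynomially many bits.

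**Hypothesis 2.3.** *There is a constant $C_*$ with the following property. If $a>0$ is fixed, $d=\mathrm{poly}(n)$, and the priors $\Pi_n$ are $(n^a,C_*)$-orthogonal, then every polynomial-size circuit family has advantage $o(1)$ in the testing problem.*

This is an extreme case of the low-degree prediction. The squared norm of the degree-$D$ likelihood ratio is [KWB22]
$$\mathbb E\sum_{j\le D}\frac{(\lambda^2\langle v,v'\rangle)^j}{j!}\le\exp(\lambda^{2-C_*})+e\lambda^{2D}\exp(-\lambda^{1/10}).$$
It tends to $1$ when $C_*>2$ and $D\le\lambda^{1/11}$. Broader low-degree conjectures have counterexamples built from algebraic codes [HW21, Mao26]. We know of none in which the overlaps are an arbitrarily large negative power of the total signal strength.

**Theorem 2.4.** *Suppose that the output of a family of randomized circuits of size $S(n)$, on input $A$, does not miss. Then for every $C_*$ there are $a>0$, priors that are $(n^a,C_*)$-orthogonal, and tests of size $S(n)+\mathrm{poly}(n)$ whose advantage does not tend to zero. In particular, under Hypothesis 2.3 every polynomial-size family misses.*

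### 2.4 The Parisi diffusion

Let $\zeta$ be the distribution function of the Parisi measure. Let $\Phi$ solve
$$\partial_s\Phi+\tfrac{\beta^2}2(\Phi_{xx}+\zeta\Phi_x^2)=0,\qquad \Phi(1,x)=\log2\cosh x,$$
and put $\mathcal P=\Phi(0,0)-\frac{\beta^2}2\int_0^1s\zeta(s)\,ds$. For a Brownian motion $W$, let $dX=\beta^2\zeta\Phi_x(s,X)\,ds+\beta\,dW$ with $X_0=0$. Evaluating at $(s,X_s)$, set
$$M_s=\Phi_x,\qquad U_s=\beta\Phi_{xx},\qquad T_s=\beta^2\Phi_{xxx},\qquad \chi(s)=\mathbb EU_s .$$

We use the following facts from [Lop26]; see Theorem 1.1, §2 and inequality (S4) there.

- **(P1)** $\Phi$ is even in $x$, and $\Phi-|x|$ is bounded. Its $x$-derivatives are continuous and bounded, with $|\Phi_x|\le1$ and $\Phi_{xx}>0$. We have $dM=U\,dW$ and $dU=-\beta\zeta U^2ds+T\,dW$. The drift of $T$ is $-3\beta\zeta UT$.
- **(P2)** The Parisi measure has support $[0,q_*]$ with $0<q_*<1$. For $s\le q_*$ we have $\mathbb EM_s^2=s$ and $\mathbb EU_s^2=1$.
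- **(P3)** $X_{q_*}$ has density $\mathsf g(x)\cosh x$, where $\mathsf g$ is even and log-concave.

Appendix A proves the next lemma.

**Lemma 2.5.** *(a) For $s\le q_*$ we have $\mathbb ET_s^2\ge cs$ and $\zeta(s)\ge cs$.*

*(b) Let $\sigma$ be a sign with conditional mean $M_{q_*}$, and let $z$ be an independent standard Gaussian. For $s\ge0$,*
$$\Gamma(s):=\mathbb E\big(\mathbb E[\sigma-M_{q_*}\mid M_{q_*},\ \beta\sqrt s\,\sigma+z]\big)^2\le\int_0^se^{-\beta^2t/2}dt.$$

Let $\Phi^*(q,\cdot)$ be the Legendre transform of $\Phi(q,\cdot)$, so that $\Phi^*(q,M_q)=M_qX_q-\Phi(q,X_q)$. For $q\le q_*$, Itô's formula gives
$$\mathbb EM_qX_q=\beta\int_0^q\chi+\beta^2\int_0^qs\zeta,\qquad \mathbb E\Phi(q,X_q)=\Phi(0,0)+\frac{\beta^2}2\int_0^qs\zeta.$$
Therefore
$$\mathcal P=\beta\int_0^q\chi-\mathbb E\Phi^*(q,M_q)-\frac{\beta^2}2\int_q^1s\zeta
=\beta\int_0^{q_*}\chi+\mathbb E\,\mathsf h(M_{q_*})+\frac{\beta^2}4(1-q_*)^2. \tag{2.1}$$
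Here $\mathsf h(u)$ is the entropy of a sign with mean $u$. The last expression is the case $q=q_*$, since $\Phi(q_*,x)=\log2\cosh x+\beta^2(1-q_*)/2$.

### 2.5 Desiderata

Fix the scales
$$L=\lceil n^{1/100}\rceil,\quad \delta=q_*/L,\quad \theta=n^{-1/400},\quad \varepsilon=n^{-1/1000},\quad \eta=n^{-c_0}.$$
The constant $c_0=c_0(\beta)\le1/36000$ is chosen in §4.2. For $q\in\mathcal Q=\{\delta,2\delta,\dots,q_*\}$ put
$$S_q=\{y\in[-1,1]^n:|R(y,y)-q|\le n^{-1/3}\},$$
$$\mathcal F_q(A,y)=H_A(y)-\sum_i\Phi^*(q,y_i)-\frac{n\beta^2}2\int_q^1s\zeta .$$

A *line* is a family $m=(m_q)_{q\in\mathcal Q}$ with $m_q\in S_q$. We write $m_*=m_{q_*}$. A vector $y$ is *aligned* with $m$ if
$$\big|R(m_q,y)-[R(m_*,y)]_q\big|\le\eta\qquad\text{for all }q\in\mathcal Q.$$

Call $(A,\sigma,m)$ *good* if the following hold for all $q,q'\in\mathcal Q$. The constants $c_1,C_1$ depend only on $\beta$.

- **(d1) Geometry.** $|R(m_q,m_{q'})-q\wedge q'|\le\eta$ and $|R(m_q,\sigma)-q|\le\eta$.
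- **(d2) Near optimality.** Both $\log Z(A)$ and $\mathcal F_q(A,m_q)$ are at least $n(\mathcal P-C_1\delta)$.
- **(d3) Alignment.** Every $y\in S_q$ with $\mathcal F_q(A,y)\ge n(\mathcal P-\sqrt\varepsilon)$ is aligned. Outside a set of $\mu_A$-mass $e^{-n\sqrt\varepsilon}$, every $\tau$ is aligned and satisfies $|R(\sigma-m_*,\tau)|\le\eta$.
- **(d4) Chaos.** With probability at least $1/2$ over an independent GOE matrix $A''$, for all $s\in(0,1]$,
$$\log Z\Big(\sqrt{1-\theta}A+\sqrt\theta A'',\ \{\tau:\max_q|R(m_q,\tau)|\ge s\}\Big)\le n(\mathcal P-c_1\theta s^6+C_1\delta).$$

**Proposition 2.6 (Ancestors).** *With $\pi$-probability at least $1-e^{-\sqrt n}$, there are $A^*$ and $m$ such that $\|A-A^*\|_F\le n^{-1/300}$ and $(A^*,\sigma,m)$ is good.*

The conditions are Borel, so all choices of lines below can be made universally measurable.

We will repeatedly use the fact that near orthogonality prevents prediction.

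**Lemma 2.7.** *Let $v,v'$ be i.i.d. in a Euclidean unit ball, with $\mathbb P(|\langle v,v'\rangle|>t^2/2)\le p$. Then $\mathbb P(|\langle v,u\rangle|>t)\le\sqrt{2p}/t$ for every fixed $u$ with $|u|\le1$.*

*Proof.* Let $E$ be the last event. Then
$$t^2\mathbb P(E)^2\le|\mathbb E[\operatorname{sign}\langle v,u\rangle\,v\,\mathbf 1_E]|^2\le\mathbb E[|\langle v,v'\rangle|\mathbf 1_E\mathbf 1_{E'}]\le \tfrac12t^2\mathbb P(E)^2+p.\qquad\square$$

## 3. A planted line of ancestors

### 3.1 Construction

Run $n$ independent copies of the Parisi diffusion. We use the same letter for a scalar process and for the vector of its copies. Put
$$G_k=\frac{W_{k\delta}-W_{(k-1)\delta}}{\sqrt\delta}\quad(k\le L+1),\qquad D_k=\frac{M_{k\delta}-M_{(k-1)\delta}}{\sqrt\delta}\quad(k\le L).$$
By (P2), the scalar variables $D_k$ are orthonormal in $L^2$.

Apply Gram–Schmidt to the vectors $D_k$ to get $e_1,\dots,e_L$. Let $P_k$ project onto the orthogonal complement of $e_1,\dots,e_k$, and let $P=P_L$. With independent standard Gaussians $\xi_k$ and an independent GOE matrix $A'$, define
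$$A=\sum_{k=1}^L\frac{e_kG_{k+1}^{\mathsf T}P_k+P_kG_{k+1}e_k^{\mathsf T}+\sqrt2\,\xi_ke_ke_k^{\mathsf T}}{\sqrt n}+PA'P. \tag{3.1}$$

This matrix is exactly GOE. Indeed, $e_k$ is determined by the paths up to time $k\delta$, and $G_{k+1}$ is independent of those paths. Backward induction shows that, given those paths, the terms of index at least $k$ together with $PA'P$ form a GOE matrix compressed to the range of $P_{k-1}$.

Build $A''$ by (3.1) with the same frame but with independent Brownian motions $W''$, independent $\xi''_k$ and an independent last block. Then $A''$ is an independent GOE matrix. For $\vartheta\in\{0,\theta\}$, the matrix $A^\vartheta=\sqrt{1-\vartheta}A+\sqrt\vartheta A''$ has the form (3.1), with the $G_k$ taken from $W^\vartheta=\sqrt{1-\vartheta}W+\sqrt\vartheta W''$.

Let $\omega=(W,W'',\xi,\xi'')$ and $m_q=M_q$. Given everything else, draw independent signs $\sigma_i$ with means $m_{*,i}$. Call the resulting law $\mathbb Q_0$.

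Put $a(y)=(\langle e_k,y\rangle/\sqrt n)_{k\le L}$, and define the *cell* $\mathcal C(a)=\{y:|a(y)-a|\le n^{-0.3}\}$. Cover each $S_q$ by cells whose centers lie in a fixed net of $\{|a|^2\le q\}$. Cover the cube in the same way with $q=1$. There are $e^{O(L\log n)}$ centers in total.

Call $\omega$ *typical* if the following hold:

- $|\sqrt n\,e_k-D_k|$, $|(I-P_k)G_{k+1}|$ and $|\xi_k|$ are at most $n^{0.1}$, and the same bounds hold for the variables defining $A''$;
- every average over the $n$ copies that is used below is within $n^{-1/3}$ of its mean.

The summands are subexponential with parameter $O(L)$. By Bernstein's inequality and a union bound, $\omega$ is typical with high probability.

### 3.2 The free energy of a cell

Fix a center $a$. Put $r=|a|^2$ and $t_k=\sum_{j\le k}a_j^2$. Define a Brownian motion $\tilde W$ on $[0,r]$ as follows. On $(t_{k-1},t_k]$ it traces, at constant speed, the increments of $a_kW^\vartheta/\sqrt\delta$ over $(k\delta,(k+1)\delta]$. For $t$ in this interval put
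$$t^+=t_k,\qquad N_t=\sum_{j\le k}a_jD_j,\qquad Y_t=\beta\tilde W_t+\beta^2\int_0^t\zeta N .$$
The process $N$ is adapted to the time-changed filtration, and $\mathbb EN_t^2=t^+$. Define the *defect*
$$\mathcal D_\vartheta(a)=\int_0^r\zeta(t)\Big(\mathbb E\big(\Phi_x(t,Y_t)-N_t\big)^2+t^+-t\Big)dt .$$

**Lemma 3.1.** *Let $\omega$ be typical. For the cells covering the cube and $S_q$ respectively,*
$$\mathbb E_{\mathbb Q_0}\big[\log Z(A^\vartheta,\mathcal C(a))\mid\omega\big]\le n\big(\mathcal P-\tfrac{\beta^2}2\mathcal D_\vartheta(a)+C\delta\big),$$
$$\mathbb E_{\mathbb Q_0}\Big[\max_{\mathcal C(a)\cap S_q}\mathcal F_q(A,\cdot)\,\Big|\,\omega\Big]\le n\big(\mathcal P-\tfrac{\beta^2}2\mathcal D_0(a)+C\delta\big).$$

*Proof.* Write $A'$ for the last block of $A^\vartheta$. On the cell, $R(N_t,y)=t^++O(n^{-0.3})$. So (3.1) gives
$$H_{A^\vartheta}(y)=H_{A'}(Py)+\langle Y_r,y\rangle-n\beta^2\int_0^r\zeta t^++O(n^{0.7}). \tag{3.2}$$

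Let $b\ge1$, and let $\varpi$ be a finitely supported measure on $[-1,1]$. Let $\Psi$ solve the Parisi equation on $[r,q]$ with $\Psi(q,x)=b^{-1}\log\int e^{bxu}d\varpi(u)$. Suppose that $|a(y)-a|$ and $|R(y,y)-q|$ are $O(n^{-0.3})$ on a set $\mathcal C$. Guerra's interpolation gives
$$\frac1b\mathbb E\log\int_{\mathcal C}e^{b(H_{A'}(Py)+\langle Y_r,y\rangle)}d\varpi^{\otimes n}\le\sum_i\Psi(r,Y_{r,i})-\frac{n\beta^2}2\int_r^qs\zeta+O(bn^{0.7}). \tag{3.3}$$

To check this, approximate $\zeta/b$ on $[r,q]$ by a step function. Take the corresponding Ruelle cascade, with overlaps $s\in[r,q]$. Compare two processes:

- $H_{A'}(Py)$ plus an independent cascade field of covariance $n\beta^2(s^2-r^2)/2$;
- a cascade field that is linear in $y$, of covariance $n\beta^2R(y,y')(s-r)$.

Write $R=R(y,y')$. Up to $O(n^{0.7})$, the first covariance exceeds the second by
$$\tfrac{n\beta^2}2\big((R-r)^2+s^2-r^2-2R(s-r)\big)=\tfrac{n\beta^2}2(R-s)^2 .$$
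This is nonnegative, and it is $O(n^{0.7})$ on the diagonal. Apply Gaussian comparison, drop the restriction to $\mathcal C$, and evaluate the cascade averages as in [Pan13, Chapters 2–3]. The result is (3.3).

For the cube take $b=1$ and counting measure on $\{\pm1\}$, so that $\Psi=\Phi$.

For $S_q$ take $b=n^{0.1}$, and let $\varpi$ give mass $e^{-b\Phi^*(q,j/n)}$ to $j/n$ for $|j|\le n$. Then $\Psi\le\Phi+b^{-1}\log(2n+1)$. Rounding $y$ towards zero onto this grid does not increase $\Phi^*$, and it changes the other terms by $O(1+\|A'\|_{\rm op})$. Thus (3.3) also bounds the maximum.

Finally, typicality lets us replace $\sum_i\Phi(r,Y_{r,i})$ by its mean. Itô's formula gives
$$\mathbb E\Phi(r,Y_r)=\Phi(0,0)+\frac{\beta^2}2\int_0^r\zeta\Big(t^+-\mathbb E\big(\Phi_x(t,Y_t)-N_t\big)^2\Big).$$
Combining this with (3.2) and (3.3) proves both bounds. $\square$

### 3.3 A small defect forces alignment

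**Lemma 3.2.** *Let $|a|\le1$.*

*(a) $\mathcal D_\theta(a)\ge c\theta|a|^6$.*

*(b) There are a sign $\iota$ and $\varrho\in[0,q_*]$ such that, for all $q\in\mathcal Q$,*
$$\Big|\sqrt\delta\sum_{k\delta\le q}a_k-\iota(q\wedge\varrho)\Big|\le C(\mathcal D_0(a)+\delta)^{c}.$$

*Proof.* (a) Let $\tilde W''$ be built from $W''$ as $\tilde W$ is built from $W^\theta$. It is independent of $N$. Gaussian integration by parts gives
$$\mathbb E\big[(\Phi_x(t,Y_t)-N_t)\tilde W''_t\big]=\beta\sqrt\theta\,t\,\mathbb E\Phi_{xx}(t,Y_t)\ge c\sqrt\theta\,t.$$
The inequality holds because $\mathbb EY_t^2\le C$ and $\Phi_{xx}$ is bounded below on compact sets. By Cauchy–Schwarz, $\mathbb E(\Phi_x(t,Y_t)-N_t)^2\ge c\theta t$. Now integrate against $\zeta(t)\ge ct$.

(b) Put $\mathfrak d=\mathcal D_0(a)+\delta$. Call a quantity *small* if it is at most $C\mathfrak d^c$. Norms are $L^2$ norms of random variables. If $r$ is small, then $\varrho=0$ works by Cauchy–Schwarz. So we may shorten $[0,r]$ by small amounts in what follows.

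*Comparing stochastic integrals.* Let $\tilde X,\tilde M,\tilde U,\tilde T$ be the Parisi processes driven by $\tilde W$. Grönwall's inequality gives $\|Y_t-\tilde X_t\|\le C\sqrt{\mathfrak d}$. Hence $\int_0^r\zeta\|N_t-\tilde M_t\|^2\le C\mathfrak d$. By Lemma 2.5(a), there is $t_0\le r\wedge q_*$, within $\mathfrak d^{1/4}$ of $r\wedge q_*$, at which $\|N_{t_0}-\tilde M_{t_0}\|$ is small.

Suppose $t_0\in(t_{k-1},t_k]$. Let $\alpha=a_j/\sqrt\delta$ on $((j-1)\delta,j\delta]$ for $j\le k$, and $\alpha=0$ elsewhere. Let $\tilde\alpha(s)=\alpha(s-\delta)$ until $t(s)=\int_0^s\tilde\alpha^2$ reaches $t_0$, and $\tilde\alpha=0$ afterwards. Then $N_{t_0}=\int\alpha U\,dW$ and $\tilde M_{t_0}=\int\tilde\alpha(s)\tilde U_{t(s)}dW_s$. By Itô's isometry,
$$\int\big\|\alpha(s)U_s-\tilde\alpha(s)\tilde U_{t(s)}\big\|^2ds\quad\text{is small}.$$
By (P2), $\int(|\alpha|-|\tilde\alpha|)^2$ is then small. Since $U,\tilde U>0$, we may replace $\alpha,\tilde\alpha$ by their absolute values in the display. Writing $s(t)$ for the generalized inverse of $t(s)$, we conclude that
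$$\int_0^{t_0}\|U_{s(t)}-\tilde U_t\|^2dt\quad\text{is small}. \tag{3.4}$$

*The two clocks agree.* On $[0,q_*+\delta]$ we have $\chi'(s)=-\beta\zeta(s)\mathbb EU_s^2\le-cs$. Thus $|\chi(s)-\chi(t)|\ge c(s-t)^2$. Taking means in (3.4) shows that $\int_0^{t_0}(s(t)-t)^4dt$ is small. By monotonicity, $|s(t)-t|$ and $|t(s)-s|$ are uniformly small on an interval $[0,\varrho]$. We may take $t_0-\varrho$ small and $\varrho\le t_0\wedge s(t_0)$.

The processes $U,\tilde U,T,\tilde T$ are $\frac12$-Hölder in $L^2$. So (3.4) makes $\|U_t-\tilde U_t\|$ uniformly small on $[0,\varrho]$. Then $U_\varrho$ is close to $\tilde U_{t(\varrho)}$, and their drift parts are close too. Comparing the martingale parts shows that $\int_0^\varrho e(s)^2ds$ is small, where
$$e(s)=\|T_s-\tilde\alpha(s)\tilde T_{t(s)}\|.$$

*The sign is constant.* Let $\mathfrak d_1$ be a small bound for both $\int e^2$ and $|t(s)-s|$, and put $\mathfrak d_2=\mathfrak d_1^{1/100}$. On $[\mathfrak d_2,\varrho]$ we have $\|T_s\|\ge c\sqrt{\mathfrak d_2}$. Let $f(s)=\mathbb E[T_s\tilde T_s]/\|T_s\|^2$. Comparing norms, and taking the inner product with $\tilde T_{t(s)}$, gives
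$$\big||\tilde\alpha(s)|-1\big|+|\tilde\alpha(s)-f(s)|\le C\big(e(s)+\sqrt{\mathfrak d_1}\big)/\sqrt{\mathfrak d_2}.$$
Thus $\int(|f|-1)^2\le C\mathfrak d_1/\mathfrak d_2$. The function $f$ is $\frac12$-Hölder with constant $C/\sqrt{\mathfrak d_2}$, so it never vanishes. Let $\iota$ be its sign. Since $t(\mathfrak d_2)$ is small, it follows that $\int_0^\varrho(\tilde\alpha-\iota)^2$ is small.

This proves the claim for $q\le\varrho-\delta$. By Cauchy–Schwarz, the later terms contribute at most $\sqrt{(r-\varrho)(q_*-\varrho)}$ plus a small amount. One of the two factors is small. $\square$

## 4. From the planted line to the Gibbs measure

### 4.1 A quiet spike for the last step

Put $\bar\sigma=\sigma-m_*$. Let $\mathbb Q$ be the law obtained from $\mathbb Q_0$ by taking $A'=A^\circ+\beta\bar\sigma\bar\sigma^{\mathsf T}/n$, with $A^\circ$ an independent GOE matrix. Then
$$\frac{d\mathbb Q}{d\mathbb Q_0}=\exp\Big(H_{A'}(\bar\sigma)-\frac{\beta^2|\bar\sigma|^4}{4n}\Big).$$

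**Lemma 4.1.** *(a) The law of $(\omega,A')$ under $\mathbb Q$ has relative entropy at most $n^{0.6}$ with respect to its law under $\mathbb Q_0$.*

*(b) $\mathbb E_{\mathbb Q}\,\mu_A\{\tau:|R(\bar\sigma,\tau)|>\eta\}\le e^{-c\eta^{12}n}$.*

*Proof.* The likelihood ratio in (a) is $\Lambda=\mathbb E_x\exp(H_{A'}(x)-\beta^2|x|^4/4n)$, where $x$ is an independent copy of $\bar\sigma$ given $\omega$. Under $\mathbb Q$,
$$H_{A'}(x)=H_{A^\circ}(x)+\beta^2nR(\bar\sigma,x)^2/2.$$
Split $\Lambda=\sum_s\Lambda_s$ according to $R(\bar\sigma,x)\in[s,s+1/n)$, where $|s|\le4$. Linearizing the square gives $\log\Lambda_s\le F_s+C$, with
$$F_s=-\frac{\beta^2ns^2}2+\log\mathbb E_x\exp\Big(H_{A^\circ}(x)-\frac{\beta^2|x|^4}{4n}+\beta^2s\langle\bar\sigma,x\rangle\Big).$$

Interpolate from $\beta\sqrt{|s|}\langle z,x\rangle-\beta^2|s||x|^2/2$, with $z$ standard Gaussian, to $H_{A^\circ}(x)-\beta^2|x|^4/4n$. The derivative of the mean free energy is $\frac{\beta^2n}4\big(s^2-\mathbb E\langle(R_{12}-|s|)^2\rangle\big)$, where $R_{12}$ is the overlap of two replicas. Hence
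$$\mathbb E_{A^\circ}F_s\le-\frac{\beta^2ns^2}4+\sum_i\psi_i,\qquad \psi_i=\mathbb E_z\log\mathbb E_{x}e^{\beta\sqrt{|s|}z_ix_i+\beta^2s\bar\sigma_ix_i-\beta^2|s|x_i^2/2}.$$

The $\psi_i$ are bounded and i.i.d. Let $\mathsf P_\pm$ be the law of $z_i\pm\beta\sqrt{|s|}\bar\sigma_i$ given $m_{*,i}$, and let $\mathsf N$ be the standard Gaussian law. For $s\ge0$, the I-MMSE formula [GSV05] gives
$$\mathbb E\psi_i=\mathbb E\,\mathrm{KL}(\mathsf P_+\|\mathsf N)=\frac{\beta^2}2\int_0^{|s|}\Gamma.$$
For $s<0$ the mean is $\mathbb E[\mathrm{KL}(\mathsf P_-\|\mathsf N)-\mathrm{KL}(\mathsf P_-\|\mathsf P_+)]$, which is no larger.

Lemma 2.5(b), Hoeffding's inequality and Gaussian concentration now give
$$\mathbb Q(F_s\ge-cn|s|^3+u)\le2e^{-cu^2/n}.$$
So $\mathbb E_{\mathbb Q}\log\Lambda\le C\sqrt{n\log n}$, which proves (a).

We also have $\mathbb Q(\Lambda\le e^{-u})\le e^{-u}$. Therefore two independent samples of $\bar\sigma$ given $(\omega,A')$ have absolute overlap above $t$ with probability at most $Cne^{-ct^6n}$. Apply Lemma 2.7 conditionally on $(\omega,A')$, which determines $\mu_A$. With $t$ of order $\eta^2$, this proves (b). $\square$

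### 4.2 Proof of Proposition 2.6

*Upper bounds under $\mathbb Q$.* By Gaussian concentration, the event that $\omega$ is typical and some quantity in Lemma 3.1 exceeds its bound by $\delta n$ has $\mathbb Q_0$-probability at most $e^{-n^{0.9}}$. By Lemma 4.1(a), its $\mathbb Q$-probability tends to zero. So all these bounds hold with high probability under $\mathbb Q$. In particular $\log Z(A)\le n(\mathcal P+C\delta)$.

*Planted values.* We have $\mathbb E[D_kM_q]=\sqrt\delta\,\mathbf 1_{k\delta\le q}$ and $\mathbb E[G_kM_q]=\delta^{-1/2}\mathbf 1_{k\delta\le q}\int_{(k-1)\delta}^{k\delta}\chi$. Let $p_\omega$ be the product law of $\sigma$. By (3.1), with high $\mathbb Q$-probability and up to errors $O(\delta n)$,
$$H_A(m_q)=n\beta\int_0^q\chi,\qquad H_A(\sigma)=n\beta\int_0^{q_*}\chi+\frac{n\beta^2}2(1-q_*)^2,$$
$$-\log p_\omega(\sigma)=n\,\mathbb E\,\mathsf h(M_{q_*}),\qquad \log\frac{d\mathbb Q}{d\mathbb Q_0}=\frac{n\beta^2}4(1-q_*)^2 .$$
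By (2.1), $\mathcal F_q(A,m_q)=n\mathcal P+O(\delta n)$ and
$$J:=\frac{\mu_A(\sigma)}{p_\omega(\sigma)\,d\mathbb Q/d\mathbb Q_0}=\exp\big(n\mathcal P-\log Z(A)+O(\delta n)\big). \tag{4.1}$$

Under the measure $J\,d\mathbb Q$, the pair $(A,\sigma)$ has law $\pi$. In particular $\mathbb E_{\mathbb Q}J=1$. Markov's inequality and (4.1) then give the lower bound on $\log Z(A)$ in (d2).

*Goodness.* Property (d1) follows from concentration of averages. On $\mathcal C(a)$ we have $R(m_q,y)=\sqrt\delta\sum_{k\delta\le q}a_k+O(n^{-0.3})$. By Lemma 3.2(b), we can choose $c_0$ so small that every point of a cell with $\mathcal D_0(a)\le4\sqrt\varepsilon$ is aligned. The bounds for the remaining cells, together with Lemma 4.1(b), give (d3). Lemma 3.2(a) and Markov's inequality give (d4).

Thus, with $\mathbb Q$-probability at least $1/2$, the triple is good and $J\ge e^{-C\delta n}$. The set $\mathcal G$ of pairs $(A,\sigma)$ that extend to a good triple therefore has $\pi(\mathcal G)\ge e^{-C\delta n}$.

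*Concentration.* Given $\sigma$, the density of $A$ under $\pi$ is proportional to $\gamma(A)\exp(H_A(\sigma)-\log Z(A))$. Since $\log Z$ is convex, this density is $n/2$-strongly log-concave. By invariance under sign changes of coordinates, $\pi(\mathcal G\mid\sigma)$ does not depend on $\sigma$.

Concentration for strongly log-concave measures shows that $A$ is within $C\sqrt\delta+t$ of the section of $\mathcal G$ at $\sigma$, except with probability $e^{-nt^2/4}$. Take $t=n^{-1/300}/2$. $\square$

## 5. Comparing lines

Call $(\sigma,m)$ *admissible for $A$* if $(A^*,\sigma,m)$ is good for some $A^*$ with $\|A-A^*\|_{\rm op}\le\varepsilon$.

**Lemma 5.1.** *Suppose that all pairs below are admissible for $A$.*

*(a) Outside a set of $\mu_A$-mass $e^{-\sqrt n}$, every $\tau$ is aligned with $m$ and satisfies $|R(\sigma-m_*,\tau)|\le\eta$.*

*(b) Let $s=R(m_*,m'_*)$. Then $R(m_q,m'_{q'})=[s]_{q\wedge q'}+O(\eta)$. In particular $|m'_q-\operatorname{sign}(s)m_q|\le C\sqrt{\eta n}$ for $q\le|s|$.*

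*(c) $|R(m_*,m''_*)|\ge|R(m_*,m'_*)|\wedge|R(m'_*,m''_*)|-C\sqrt\eta$.*

*Proof.* Moving the matrix by $2\varepsilon$ in operator norm changes energies by at most $\beta n\varepsilon$, which is much less than $n\sqrt\varepsilon$. So (d3) gives (a).

For the same reason, (d2) and (d3) show that each point of either line is aligned with the other line. Hence, up to $O(\eta)$,
$$R(m_q,m'_{q'})=[R(m_*,m'_{q'})]_q=[[s]_{q'}]_q.$$
This is (b). For (c), apply the last assertion of (b) twice, at the largest grid point below the minimum. $\square$

**Lemma 5.2.** *Let $(A,\sigma)\sim\pi$, and let $(\sigma,m)$ be admissible for $A$ with high probability. If $|y|^2\le n$ and $y$ is independent of $(\sigma,m)$ given $A$, then $R(\sigma-m_*,y)\to0$ in probability.*

*Proof.* Take an independent copy $(\sigma',m')$ given $A$. Put $\bar\sigma=\sigma-m_*$, $\bar\sigma'=\sigma'-m'_*$, $R=R(\sigma,\sigma')$ and $s=R(m_*,m'_*)$. Below, $\approx$ means equality up to $o(1)$ in probability.

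By Lemma 5.1(a), $R(m_*,\sigma')\approx R\approx R(\sigma,m'_*)$. Thus $R(\bar\sigma,\bar\sigma')\approx s-R$.

Let $q$ be a grid point nearest to $|s|$. Lemma 5.1(b) and (d1) give $R(m'_q,\sigma)\approx s$. Alignment gives $R(m'_q,\sigma)\approx[R]_q$. So $s\approx[R]_q$, which implies $s(R-s)\ge-o(1)$. Therefore
$$R\cdot R(\bar\sigma,\bar\sigma')\le-(R-s)^2+o(1).$$
Given $A$, the left side has mean $n^{-2}\|\mathbb E[\sigma\bar\sigma^{\mathsf T}\mid A]\|_F^2\ge0$. Hence $R\approx s$ and $R(\bar\sigma,\bar\sigma')\approx0$. Lemma 2.7 completes the proof. $\square$

The next lemma says that the valley of $\sigma$ does not carry almost all of the mass.

**Lemma 5.3.** *Fix $q\in(0,q_*)$ and let $O=\mu_A\{\tau:|R(\sigma,\tau)|<q\}$. There is $c=c(\beta,q)>0$ such that $\pi(O\le e^{-t})\le2e^{-ct}$ for all $t\ge0$.*

*Proof.* *The mean of $O$ is bounded below.* Suppose instead that $\mathbb EO\to0$ along a subsequence. Let $k=2\lceil\theta n\rceil$. Let $A_0,\dots,A_k$ be a stationary Ornstein–Uhlenbeck chain of GOE matrices whose endpoints have correlation $\sqrt{1-\theta}$. Draw $\sigma_j\sim\mu_{A_j}$ independently. Whenever Proposition 2.6 applies to $(A_j,\sigma_j)$, attach a line $m^j$ by a fixed rule. Otherwise put $m^j=0$.

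When $\|A_0\|_{\rm op}\le3$, the difference $H_{A_1}-H_{A_0}$ is a bounded term plus an independent Gaussian process of bounded variance. By Jensen's inequality, $d\mu_{A_1}/d\mu_{A_0}$ has bounded second moment on this event. Hence $|R(\sigma_0,\sigma_1)|\ge q$ with high probability.

Let $E_j$ be the event that both $m^j$ and $m^{j+1}$ exist and $|R(m^j_*,m^{j+1}_*)|\ge2q/3$. Two applications of Lemma 5.2 give $\mathbb P(E_0)\to1$.

The chain $(A_j,\sigma_j)$ is reversible and $E_j$ is symmetric. So its transition operator $K$, killed outside $E_j$, is self-adjoint. Since $k$ is even, Jensen's inequality gives
$$\mathbb P\Big(\bigcap_{j<k}E_j\Big)=\langle1,K^k1\rangle\ge\langle1,K1\rangle^k=e^{-o(\theta n)}. \tag{5.1}$$

Except with probability $e^{-cn}$, all $A_j$ are within $C\sqrt\theta$ of $A_0$ in operator norm. All the lines are then admissible for $A_0$. On $\bigcap E_j$, repeated bisection and Lemma 5.1(c) give
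$$|R(m^0_*,m^k_*)|\ge2q/3-C\sqrt\eta\log k\ge q/2 .$$
By Lemma 5.1(b) and (d1), it follows that $\max_{q'}|R(m^0_{q'},\sigma_k)|\ge q/3$.

Now $A_k=\sqrt{1-\theta}A_0+\sqrt\theta A''$, with $A''$ independent of $(A_0,\sigma_0)$. A restricted log partition function is subgaussian in $A''$, with variance proxy $C\theta n$. Also $n^{-1/300}=o(\theta)$. So (d4) shows that, except with probability $e^{-c\theta n}$, the set of such $\sigma_k$ has log partition function at most $n(\mathcal P-c\theta)$.

The existence of $m^k$ implies $\log Z(A_k)\ge n(\mathcal P-o(\theta))$. Thus $\mathbb P(\bigcap E_j)\le3e^{-c\theta n}$, contradicting (5.1).

*The tail.* By sign invariance,
$$\psi(t):=\mathbb E\frac1{1+(e^t-1)O}=2^n\int\frac{\gamma(A)\,e^{H_A(\mathbf 1)}}{\sum_\tau\exp\big(H_A(\tau)+t\,\mathbf 1\{|R(\mathbf 1,\tau)|<q\}\big)}\,dA .$$
The integrand is jointly log-concave in $(A,t)$. By Prékopa's theorem, $\psi$ is log-concave. Since $\psi(0)=1$ and $\psi'(0)=-\mathbb EO\le-c$, we get $\psi(t)\le e^{-ct}$. Finally, $\psi(t)\ge\frac12\pi(O\le e^{-t})$. $\square$

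## 6. Hiding a valley

Fix $\bar q\in(0,q_*/3)$ and $0<\kappa\le c_0/100$. Put $\Delta=n^\kappa$, and let $w$ be the multiple of $\delta$ nearest to $n^{-2\kappa}$. By the pigeonhole principle, there are grid points $q_1<q_2<q_3$ in $[\bar q,2\bar q]$, spaced by $w$, such that two Gibbs samples satisfy
$$\mathbb P\big(q_1-\eta\le|R(\sigma,\tau)|\le q_3+\eta\big)\le Cw. \tag{6.1}$$

We need a line that does not move when $A$ is shifted slightly, so we choose it from a noisy copy. Let $(A,\sigma)\sim\pi$ and $\tilde A=\sqrt{1-\theta}A+\sqrt\theta A''$, with $A''$ an independent GOE matrix. Choose $m=m(\tilde A,\sigma)$ so that $(A^*,\sigma,m)$ is good for some $A^*$ with $\|A^*-\tilde A\|_{\rm op}\le\varepsilon/2$. If this is impossible, put $m=0$.

Let $\mathcal E_0$ be the event that the choice is possible and $\|A-\tilde A\|_{\rm op}\le\varepsilon/4$. By Proposition 2.6, $\mathbb P(\mathcal E_0)\ge1-2e^{-\sqrt n}$. On $\mathcal E_0$, the pair $(\sigma,m)$ is admissible for every matrix within $\varepsilon/4$ of $A$.

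For grid points $u<u'$ define
$$V[u,u']=\frac{2(m_{u'}m_{u'}^{\mathsf T}-m_um_u^{\mathsf T})}{\beta n^2(u'^2-u^2)},\qquad\text{so that}\qquad H_{V[u,u']}(y)=\frac{R(m_{u'},y)^2-R(m_u,y)^2}{u'^2-u^2}.$$
Put
$$V_1=V[q_1,q_2],\qquad V_2=V[q_2,q_3],\qquad V_3=V[q_2,q_*],\qquad B=A-\Delta V_1 .$$

By (d1), $\|V_j\|_F\le C/(n\sqrt w)$, and $H_{V_j}(\sigma)=1+O(\eta/w)$ on $\mathcal E_0$. For aligned $\tau$, the value $H_{V[u,u']}(\tau)$ is within $C\eta/w$ of an increasing function of $|R(m_*,\tau)|$. That function equals $0$ below $u$ and $1$ above $u'$. For every $\tau$ we have $|H_{V_j}(\tau)|\le C/w$.

**Theorem 6.1 (Hidden valley).**

*(a) The laws of $(B+\Delta V_2,\sigma,m)$ and $(A,\sigma,m)$ are within $Cn^{-\kappa}$ in total variation.*

*(b) There is an event $\mathcal E\subseteq\mathcal E_0$ of high probability with the following property. Draw $m,m'$ independently from the law of the line given $B$ and $\mathcal E$. Except with probability $\exp(-n^{3\kappa/4})$,*
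$$|R(m_*,m'_*)|<2\bar q\qquad\text{and}\qquad|\langle V_j,V'_j\rangle|\le\frac{C\eta}{n^2w^2}\quad(j=2,3).$$

*Proof.* Condition on $(\tilde A,\sigma)$, which fixes the $V_j$. With $\bar A=\sqrt{1-\theta}\tilde A$, the density of $A$ is
$$p(A)\propto e^{-n\|A-\bar A\|_F^2/4\theta}\mu_A(\sigma).$$
For a fixed direction $V$ we have $\partial_V\log p=h_V-g_V$, where
$$g_V=\frac n{2\theta}\langle A-\bar A,V\rangle,\qquad h_V=H_V(\sigma)-\sum_\tau\mu_A(\tau)H_V(\tau).$$
The score has mean zero, and $p$ is $n/2\theta$-strongly log-concave. For $V=V_1$ and for $V=V_2-V_1$, the Brascamp–Lieb inequality therefore gives
$$\mathbb E_pg_V=\mathbb E_ph_V,\qquad \operatorname{Var}_pg_V\le\frac{n}{2\theta}\|V\|_F^2\le n^{-1/2}. \tag{6.2}$$

(a) Take $V=V_2-V_1$, so that $B+\Delta V_2=A+\Delta V$. The total variation distance between $p$ and this translate is at most
$$\tfrac12\Delta\,\mathbb E_p|\partial_V\log p|\le\Delta\big(n^{-1/4}+\mathbb E_p|h_V|\big).$$
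Up to $O(\eta/w)$, the function $H_V$ vanishes at $\sigma$ and at all aligned $\tau$ with $|R(m_*,\tau)|\notin[q_1,q_3]$. At other aligned points it is bounded. By Lemma 5.1(a) and (6.1), $\mathbb E|h_V|\le C(w+\eta/w)\le Cw$. This proves (a).

(b) *Lowering the valley gains density.* Take $O$ from Lemma 5.3 with $q=\bar q/2$. On $\mathcal E_0$ we have $h_{V_1}\ge O-C\eta/w$. With high probability $O\ge8n^{-\kappa/4}$. So $\mathbb E_ph_{V_1}\ge4n^{-\kappa/4}$ with high probability. By (6.2), the event
$$\mathcal E_1=\mathcal E_0\cap\{g_{V_1}\ge3n^{-\kappa/4}\}$$
also has high probability.

Let $\gamma_\theta$ be the joint Gaussian density of $(A,\tilde A)$. The density of $(B,\tilde A,\sigma)$ is $\gamma_\theta(A,\tilde A)\mu_A(\sigma)$, evaluated at $A=B+\Delta V_1$. On $\mathcal E_1$,
$$\frac{\gamma_\theta(A,\tilde A)}{\gamma_\theta(B,\tilde A)}=\exp\Big(-\Delta g_{V_1}+\frac{n\Delta^2}{4\theta}\|V_1\|_F^2\Big)\le2\exp(-3n^{3\kappa/4}). \tag{6.3}$$

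*No valley has much posterior mass.* Fix $B$ and one point $(\tilde A,\sigma)$ for which $\mathcal E_1$ holds. This determines $m$ and $A$. Consider all points $(\tilde A',\sigma')$ for which $\mathcal E_1$ holds and $|R(m_*,m'_*)|\ge q_2$.

Both lines are admissible for $B$. By Lemma 5.1(b) they nearly agree, up to sign, at levels $q_1$ and $q_2$. Hence
$$\Delta\max_\tau|H_{V'_1}(\tau)-H_{V_1}(\tau)|\le C\Delta\sqrt\eta/w\le1.$$
Thus $\mu_{B+\Delta V_1'}(\sigma')\le e^2\mu_A(\sigma')$. Use (6.3), integrate over $\tilde A'$, and sum over $\sigma'$. These points contribute at most $C\exp(-3n^{3\kappa/4})\gamma(B)$ to the density of $B$.

With high probability, the density of $B$ at its realized value is at least $\exp(-n^{3\kappa/4})\gamma(B)$, and $\mathbb P(\mathcal E_1\mid B)\ge1/2$. Let $\mathcal E$ be $\mathcal E_1$ together with these two conditions. Given $B$ and $\mathcal E$, the probability that $|R(m_*,m'_*)|\ge q_2$ is then at most $\exp(-n^{3\kappa/4})$.

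Otherwise $s=R(m_*,m'_*)$ satisfies $|s|<q_2$. Lemma 5.1(b) gives $R(m_q,m'_{q'})=s+O(\eta)$ for all $q,q'\ge q_2$. The four terms of $\langle V_j,V'_j\rangle$ then cancel, up to the stated error. $\square$

Lemma 2.7 gives the following consequence. Fix a symmetric matrix $X$ and a vector $y$ with $|y|^2\le n$. Given $B$ and $\mathcal E$, except with probability $p_n=\exp(-n^{2\kappa/3})$,
$$\Delta|\langle V_2,X\rangle|\le\eta^{1/3}\|X\|_F/n\qquad\text{and}\qquad|R(m_*,y)|\le2\sqrt{\bar q}. \tag{6.4}$$

## 7. Proofs of the main theorems

### 7.1 Proof of Theorem 2.1

By Theorem 6.1(a), there is a matrix $\hat A$ that equals $B+\Delta V_2$ with high probability, and such that $(\hat A,\sigma,m)$ has the law of $(A,\sigma,m)$. Use $\hat A$ as the instance. The oracle hands over $B$ and answers $\langle B,X\rangle$ whenever these are valid. Otherwise it uses $\hat A$.

Consider the run in which all answers come from $B$. Given $B$, its queries and output are independent of $m$ and $\mathcal E$. We have $\Delta\|V_2\|_F\le n^{-1+3\kappa}$ and $\eta^{1/3}\le n^{-\kappa}$. By (6.4) and a union bound, with high probability this run is the actual run, and its output satisfies $|R(m_*,y)|\le2\sqrt{\bar q}$.

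For $\tau\sim\mu_{\hat A}$, Lemma 5.1(a) gives $\mathbb ER(m_*,\tau)^2\to r_\beta$. Since $R(m_*,\cdot)$ is $n^{-1/2}$-Lipschitz,
$$\big(\mathbb EW_2(\nu,\mu_{\hat A})^2/n\big)^{1/2}\ge\sqrt{r_\beta}-2\sqrt{\bar q}-o(1).$$
Choose $\bar q$ small. $\square$

### 7.2 Proof of Theorem 2.2

Put $\phi(\tau)=\Delta|H_{V_2}(\tau)|$, and define a region and its shell by
$$\mathcal N=\{\tau:\phi(\tau)>\eta^{1/4}\ \text{ or }\ |R(m_*,\tau)|>2\sqrt{\bar q}\},\qquad \mathcal S=\mathcal N\cap\{\phi\le2\eta^{1/4}\}.$$

By (6.4), $\mathbb E[\mu_{bB}(\mathcal N)\mid B,\mathcal E]\le p_n$ for every $b$. Apply Markov's inequality on a grid of $b$ with mesh $n^{-2}$. With high probability, $\mu_{bB}(\mathcal N)\le2\sqrt{p_n}$ for all $b\in[0,n^\kappa]$.

On $\mathcal S$ and outside $\mathcal N$ we have $b\phi\le1$. Hence $\mu_{b(B+\Delta V_2)}(\mathcal S)\le C\sqrt{p_n}$. By Theorem 6.1(a), with high probability,
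$$\max_{0\le b\le n^\kappa}\mu_{bA}(\mathcal S)\le C\sqrt{p_n}\qquad\text{and}\qquad\mu_0(\mathcal N)\le2\sqrt{p_n}.$$
So one shell is a bottleneck at all these temperatures simultaneously.

Run the process independently of $(\sigma,m)$ given $A$. By its hypothesis and a union bound, with high probability it starts outside $\mathcal N$ and never visits $\mathcal S$. One step changes $\phi$ by at most $C\Delta n^{-0.01}/w\le\eta^{1/4}$. A first visit to $\mathcal N$ would therefore lie in $\mathcal S$.

Thus $|R(m_*,\tau_\ell)|\le2\sqrt{\bar q}$ with high probability. Apply Lemma 5.2 and let $\bar q\downarrow0$. $\square$

### 7.3 Proof of Theorem 2.4

Along a subsequence, the output satisfies $|R(y,\sigma)|\ge t$ with probability at least $t$, for some fixed $t>0$. Choose $\bar q$ with $4\sqrt{\bar q}\le t$, and choose $\kappa$ so that also $4\kappa C_*<c_0$.

Work in the Euclidean space of pairs of symmetric matrices. Set
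$$\lambda=n^{4\kappa},\qquad v=\lambda^{-1}n^{1+\kappa}(\Delta V_2,\ V_3).$$
Then $|v|\le1$. Let $\Pi_B$ be the law of $v$ given $B$ and $\mathcal E$. By Theorem 6.1(b), two draws have inner product $O(\eta)$ except with probability $\exp(-n^{3\kappa/4})$. So $\Pi_B$ is $(\lambda,C_*)$-orthogonal.

The test has $B$ built in. On input $(Y_1,Y_2)$, it runs the given circuit on $B+n^{-1-\kappa}Y_1$ to obtain $y$. It accepts if
$$\langle Y_2,yy^{\mathsf T}\rangle/n\ge n^{\kappa/2}.$$

*Pure noise.* The statistic is conditionally a centered Gaussian of variance at most one. The test accepts with probability $o(1)$.

*Planted input.* Average over $B$ given $\mathcal E$. The circuit receives $B+\Delta V_2+n^{-1-\kappa}\Xi_1$. By Theorem 6.1(a), at a cost of $o(1)$ we may replace this input by $A^+=A+n^{-1-\kappa}\Xi_1$, jointly with $(\sigma,m)$.

The added noise changes the variance of $O(n^2)$ Gaussian coordinates by a factor $1+O(n^{-1-2\kappa})$. It changes each energy by a Gaussian of variance $O(n^{-2\kappa})$. So the law of $(A^+,\sigma)$ is within $o(1)$ of $\pi$ in total variation. Hence $|R(y,\sigma)|\ge t$ with probability at least $t-o(1)$.

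By Lemma 5.2, $|R(m_*,y)|\ge2\sqrt{\bar q}$ with probability at least $t-o(1)$. We always have $R(m_{q_2},y)^2\le2\bar q+\eta$. So $H_{V_3}(y)\ge\bar q$ on this event. The statistic is then at least $cn^\kappa$ plus a centered Gaussian of variance at most one.

Thus the test accepts with probability at least $t-o(1)$, and some fixed $B$ does at least as well. The input has a Gaussian component of inverse-polynomial scale, so storing $B$ to sufficiently many (polynomially many) bits changes these probabilities by $o(1)$. $\square$

## Appendix A. Proof of Lemma 2.5

(a) Start $X$ from $x\in(0,1]$ at time $s\le q_*$. By (P1), the process $T_t\exp(3\beta\int_s^t\zeta U)$ is a bounded martingale. Stop it at the first zero of $X$, where $T=0$ because $\Phi$ is even. This gives
$$-\Phi_{xxx}(s,x)\ge\mathbb E\big[2\tanh X_1\operatorname{sech}^2X_1;\ X>0\text{ on }[s,1]\big].$$

By the reflection principle, with probability at least $cx$ the path $x+\beta(W_t-W_s)$ stays positive and ends in $[1,2]$. The drift of $X$ lies in $[0,\beta^2]$ while $X>0$. So on this event $X$ stays positive and ends in $[1,2+\beta^2]$. Therefore $|\Phi_{xxx}(s,x)|\ge c|x|$ for $|x|\le1$.

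For the diffusion started at $X_0=0$, the bounded drift and Girsanov's theorem give $\mathbb E[X_s^2;|X_s|\le1]\ge cs$. Hence $\mathbb ET_s^2\ge cs$.

Differentiating $\mathbb EU_s^2=1$ gives $\mathbb ET_s^2=2\beta\zeta(s)\mathbb EU_s^3$ for almost every $s<q_*$. Since $U$ is bounded and $\zeta$ is nondecreasing, $\zeta(s)\ge cs$.

(b) Let $X'_s=X_{q_*}+\beta^2s\sigma+\beta W'_s$, with $W'$ an independent Brownian motion. The posterior mean of $\sigma$ is the martingale $\tanh X'_s$. Thus $\Gamma'(s)=\beta^2\mathbb E\operatorname{sech}^4X'_s$.

By (P3), $X'_s$ has density $e^{-\beta^2s/2}\cosh(x)\,\mathbb E\,\mathsf g(x-\beta\sqrt s\,z)$. Hence
$$\Gamma'(s)=\beta^2e^{-\beta^2s/2}\,\mathbb E(\operatorname{sech}^3*\,\mathsf g)(\beta\sqrt s\,z).$$
The convolution is even and log-concave, so it is largest at zero. Therefore $\Gamma'(s)\le e^{-\beta^2s/2}\Gamma'(0)$. Finally, $\Gamma'(0)=\mathbb EU_{q_*}^2=1$. $\square$
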